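\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\nnz}{\mathsf{nnz}}
\newcommand{\col}{\mathsf{col}}
\newcommand{\wt}[1]{\|#1\|_0}
\newcommand\bpf[1][]{\smallskip\noindent{\bf Proof#1.}\quad}
\newcommand\epf{\hfill$\Box$\medskip}
\newcommand{\problem}[2]{\par\smallskip\noindent{\sf\large #1}\\ #2\par\smallskip}

\begin{document}

\title{A short proof that matrix sparsification\\ is hard to approximate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Gottlieb and Neylon showed that {\sf matrix sparsification} and
{\sf sparse null space} are hard to approximate. We give a short elementary
proof that starts from {\sf subset sum}. It uses neither the PCP theorem nor
the theory of optimally sparse matrices, and it yields the factor
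$2^{\log^{1-\varepsilon}N}$ for every $\varepsilon>0$.
\end{abstract}

\section{Introduction}

This paper concerns two problems that ask for a sparse basis of a rational
subspace.

In {\sf matrix sparsification} the subspace is the column span of a given
matrix. The problem arises, for instance, in the design of fast matrix
multiplication algorithms \cite{BCHKS}. In {\sf sparse null space}, introduced
by Pothen \cite{P84}, the subspace is the kernel of a given matrix. McCormick
\cite{M83} proved the first problem NP-hard, and Coleman and Pothen \cite{CP86}
the second.

Both are related to {\sf min unsatisfy}, which asks for a vector that violates
as few equations of a linear system as possible. Arora, Babai, Stern and Sweedyk
\cite{ABSS} used probabilistically checkable proofs (PCPs) to show that
{\sf min unsatisfy} has no polynomial-time
$2^{\log^{.5-o(1)}n}$-approximation, unless NP has deterministic
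quasi-polynomial time algorithms.

Gottlieb and Neylon \cite{GN} carried this bound over to the two matrix
problems. Their reduction rests on a study of matrices that cannot be
sparsified, which passes through an exchange criterion, candidate submatrices
and Descartes' rule of signs. We know of no other proof of their theorem. They
also showed, in the opposite direction, that approximation algorithms for
{\sf min unsatisfy} extend to the matrix problems.

For vector problems, proofs without PCPs have since appeared \cite{BHIRW,BGLR}.
The one closest to ours is that of Bhattiprolu, Guruswami, Lee and Ren
\cite{BGLR}. It is deterministic over finite fields, while over the reals it is
randomized and relies on Littlewood--Offord estimates. Much longer arguments
now give polynomial hardness factors for finding a sparsest nonzero vector over
any field \cite{HS26b}.

\medskip\noindent{\bf Our contribution.}
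We prove the hardness theorem of \cite{GN} from first principles. Beyond linear
algebra, we use only the NP-completeness of {\sf subset sum} \cite{K72},
Bertrand's postulate, and the fact that a nonzero polynomial of degree less
than $d$ has fewer than $d$ roots.

There are two simplifications. The first is in the reduction from
{\sf min unsatisfy}. We keep the block matrix of \cite{GN}, but never determine
a sparsest basis of any part of it. It suffices to count the blocks that every
basis must pay for. With this count the reduction takes a few lines, and a
reader who grants \cite{ABSS}, as Gottlieb and Neylon do, may stop at
Section~\ref{sec:red}. The second simplification removes \cite{ABSS} as well.
One explicit linear system produces a gap of $3/2$, and the same block matrix
amplifies it.

Section~\ref{sec:pre} fixes notation, and Section~\ref{sec:hard} proves the
hardness theorem. Section~\ref{sec:alg}, which is independent of it, gives a
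short proof of the algorithmic result of \cite{GN}. We do not treat the
$\ell_1$ recovery conditions of that paper.

\section{Preliminaries}\label{sec:pre}

This section collects the notation and states the problems.

\subsection{Linear algebra and notation}

All vectors and matrices are rational, and $[n]=\{1,\dots,n\}$. The
{\em weight} $\wt{v}$ of a vector is its number of nonzero entries, and
$\nnz(A)$ is the same count for a matrix. We write $\col(A)$ for the column
span of $A$, and call $A$ {\em full rank} if its columns are independent. The
matrix $(A\,|\,B)$ consists of the columns of $A$ followed by those of $B$. The
Kronecker product $C\otimes A$ has $c_{ij}A$ as its $(i,j)$ block. Input
matrices are written out entry by entry, in binary.

\subsection{Minimization problems}

\problem{min unsatisfy (MU)}{Given an $m\times n$ matrix $A$ and $y\in\Q^m$,
find $x\in\Q^n$ minimizing $\wt{y-Ax}$. We denote the optimum by $\tau(A,y)$.}

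\problem{matrix sparsification (MS)}{Given a full rank matrix $B$, find an
invertible $R$ minimizing $\nnz(BR)$. We denote the optimum by $\sigma(B)$.}

\problem{sparse null space (SNS)}{Given a matrix $D$, find a basis of its null
space of least total weight.}

An instance $\langle A,y\rangle$ of {\sf MU} is {\em proper} if $(y\,|\,A)$ is
full rank, in which case $\tau(A,y)\ge1$. An instance with $y\in\col(A)$ or
$A=0$ is easy to solve, and any other becomes proper when redundant columns of
$A$ are deleted.

\subsection{Equivalences}

The matrices $BR$ are exactly the bases of $\col(B)$. Gaussian elimination
converts, in polynomial time and in either direction, between a full rank $B$
and a matrix $D$ with null space $\col(B)$. So, as observed in \cite{GN},
{\sf MS} and {\sf SNS} are one problem with two input formats. In the same way,
the solution set of a consistent linear system can be written as
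$\{y-Ax\}_x$ with $A$ full rank. Finding its sparsest member is then an instance
of {\sf MU}.

\section{Hardness of approximation for the matrix problems}\label{sec:hard}

The goal of this section is the following theorem.

\begin{theorem}\label{thm:main}
{\sf Matrix sparsification} and {\sf sparse null space} are NP-hard to
approximate within any constant factor. For every fixed $0<\varepsilon<1$,
neither has a polynomial-time $2^{\log^{1-\varepsilon}N}$-approximation, where
$N$ is the input length, unless NP has deterministic quasi-polynomial time
algorithms.
\end{theorem}

Since $N$ is at least the number of rows and the number of columns, the case
$\varepsilon=1/2$ already contains the theorem of \cite{GN}.

\subsection{A block matrix}

Fix a proper $m\times n$ instance $\langle A,y\rangle$ with optimum $\tau$. For
a $q\times p$ matrix $C$, let
\[
  M_C=(C\otimes y\;|\;I_q\otimes A).
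\]
This is the matrix of \cite{GN}, with $C$ left arbitrary. Given $z\in\Q^p$ and
$x=(x_1,\dots,x_q)\in(\Q^n)^q$, the vector $M_C\binom zx$ consists of the $q$
{\em blocks}
\begin{equation}\label{eq:blocks}
  c_1y+Ax_1,\quad\dots,\quad c_qy+Ax_q,\qquad\text{where } c=Cz .
\end{equation}
Call block $i$ {\em active} if $c_i\ne0$. An active block has the same weight as
$y-A(-x_i/c_i)$, and so its weight is at least $\tau$.

\begin{lemma}\label{lem:block}
For every $z$, we have $\min_x\wt{M_C\binom zx}=\tau\wt{Cz}$. If $C$ is full
rank, then so is $M_C$.
\end{lemma}

\bpf
Each block has its own variable $x_i$. The least possible weight is $\tau$ for
an active block and $0$ for any other. If all blocks vanish, then $Cz=0$ and
$x=0$, because $(y\,|\,A)$ is full rank.
\epf

\subsection{Reduction from {\sf min unsatisfy}}\label{sec:red}

Choose an integer $t\ge2$, and set $p=tmn$ and $q=tp$. Let $V$ be the
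$q\times p$ Vandermonde matrix with entries $v_{ij}=i^{j-1}$. For $z\neq 0$, the
vector $Vz$ lists $q$ values of a nonzero polynomial of degree less than $p$.
Hence $\wt{Vz}>q-p$, and in particular $V$ and $M_V$ are full rank. The entries
of $V$ have $O(p\log q)$ bits, so $M_V$ can be built in time polynomial in $t$
and the length of the instance.

\begin{theorem}\label{thm:red}
\quad$(1-\frac1t)\,pq\,\tau\;\le\;\sigma(M_V)\;\le\;(1+\frac1t)\,pq\,\tau$.
\end{theorem}

\bpf
{\em Upper bound.} By Lemma~\ref{lem:block}, each of the first $p$ columns of
$M_V$ can be brought to weight $q\tau$ by adding a combination of the last $qn$
columns. Those last columns have total weight at most $qmn=pq/t\le pq\tau/t$.

{\em Lower bound.} Let $R$ be invertible. Its first $p$ rows are independent, so
at least $p$ of its columns $\binom zx$ have $z\ne0$. Each of these gives a
column of $M_VR$ with more than $q-p$ active blocks. Thus $M_VR$ has at least
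$p(q-p)=(1-\frac1t)pq$ active blocks, each of weight at least $\tau$.
\epf

The lightest active block of $M_VR$ supplies a solution of
$\langle A,y\rangle$ of cost at most $\nnz(M_VR)/(p(q-p))$. A
$\lambda$-approximation for {\sf MS} therefore gives a
$\lambda\frac{t+1}{t-1}$-approximation for {\sf MU}. Together with the result of
\cite{ABSS} quoted in the introduction, this proves the hardness theorem of
\cite{GN}.

\medskip\noindent{\bf Remark.}
We did not need the theorem of \cite{GN} on unsparsifiable matrices, but it too
follows from a count. Let $H$ be $m\times n$ with $m\ge n$ and with all square
submatrices nonsingular. If $\wt x=k\ge1$, then $Hx$ has fewer than $k$ zeros,
since otherwise a $k\times k$ submatrix would be singular. So
$\wt{Hx}\ge m-n+1$ and $\wt{\binom IHx}\ge m+1$. Hence $H$ has rank $n$, and
every invertible $R$ satisfies $\nnz(HR)\ge(m-n+1)n$ and
$\nnz(\binom IHR)\ge(m+1)n=\nnz\binom IH$, which is that theorem.

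\subsection{Building a gap without PCPs}

An instance of {\sf subset sum} consists of a vector $w$ of $n$ positive
integers and an integer $T$. It is {\em solvable} if $w^\top x=T$ for some
$x\in\{0,1\}^n$.

We will replace $xx^\top$ by an unknown matrix $X$, and use Hamming weight to
test whether $X=xx^\top$. This plan is taken from \cite{BGLR}, which builds on
Austrin and Khot \cite{AK14}. The comparison of $g^\top Xh$ with
$(g^\top x)(h^\top x)$ is the tensor test of \cite{ALMSS}. We carry it out with
tables of indicator variables. Such tables go back to \cite{ABSS}, and moment
constraints on them appear in \cite{HS26a} and in the reduction of OpenAI on
which that work draws. Only four moments are needed here.

\begin{lemma}\label{lem:gap}
From an instance of {\sf subset sum} one can compute in polynomial time a proper
instance $\langle A,y\rangle$ and a number $s>0$, such that $\tau(A,y)\le s$ if
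the former is solvable, and $\tau(A,y)\ge\frac32s$ if it is not.
\end{lemma}

\bpf
Find a prime $P$ with $5n^2\le P\le10n^2$, and set $s=\frac65P$. For $a\in[P]$,
define $g_a,h_a\in\{0,\dots,P-1\}^n$ by
\[
  g_a\equiv(1,a,a^2,\dots,a^{n-1}),\qquad
  h_a\equiv(1,a^n,a^{2n},\dots,a^{(n-1)n})\pmod P .
\]
These vectors have the following property.
\begin{quote}
$(*)$\quad If $Y\in\Q^{n\times n}$ is nonzero, then $g_a^\top Yh_a=0$ for fewer
than $n^2$ values of $a$.
\end{quote}
Indeed, scale $Y$ so that its entries are integers with greatest common divisor
$1$. Modulo $P$, the number $g_a^\top Yh_a$ is the value at $a$ of
$\sum_{i,j}Y_{ij}\,\xi^{(i-1)+n(j-1)}$, a nonzero polynomial in $\xi$ of degree
less than $n^2$.

{\em The system.} The unknowns are an $n\times n$ matrix $X$, whose diagonal we
call $x$, and for each $a\in[P]$ a table $Z_a(u,v)$ indexed by
$u,v\in\{0,\dots,nP\}$. The equations are $w^\top x=T$ and, for each $a$,
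\begin{equation}\label{eq:moments}
  \sum_{u,v}Z_a(u,v)\cdot(1,\;u,\;v,\;uv)
  \;=\;(1,\;g_a^\top x,\;h_a^\top x,\;g_a^\top Xh_a).
\end{equation}
This is a linear system over $\Q$ of polynomial size. It is consistent: any $X$
with $w^\top x=T$ extends to a solution, because the vectors $(1,u,v,uv)$ with
$u,v\in\{0,1\}$ span $\Q^4$. Write its solution set as $y-\col(A)$ with $A$ full
rank. The entries of each table sum to $1$, so no table vanishes. Hence
$\langle A,y\rangle$ is proper, and its optimum is the least weight of a
solution.

{\em Solvable instances.} Let $x\in\{0,1\}^n$ satisfy $w^\top x=T$. Take
$X=xx^\top$, whose diagonal is $x$. Let $Z_a$ be $1$ at
$(g_a^\top x,\,h_a^\top x)$ and $0$ elsewhere. This is a solution of weight at
most $n^2+P\le s$.

{\em Unsolvable instances.} In any solution of the system we have
$X\ne xx^\top$, since otherwise $x_i=x_i^2$ for all $i$ and $x$ would solve
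{\sf subset sum}. Suppose that $Z_a$ has only one nonzero entry, at $(u,v)$. By
(\ref{eq:moments}) this entry is $1$, and $u=g_a^\top x$, $v=h_a^\top x$,
$uv=g_a^\top Xh_a$. Therefore
\[
  g_a^\top(X-xx^\top)h_a=0 .
\]
By $(*)$ this happens for fewer than $n^2$ tables. Every other table has at
least two nonzero entries, so the solution has weight at least
$2P-n^2\ge\frac95P=\frac32s$.
\epf

\subsection{Amplifying the gap}

It remains to multiply the gap by itself. Self-composition is the device used
for this purpose in \cite{ABSS}; for us it is a case of Lemma~\ref{lem:block}.

\bpf[ of Theorem~\ref{thm:main}]
Given a {\sf subset sum} instance of length $L$, let $\langle A,y\rangle$ and
$s$ come from Lemma~\ref{lem:gap}. Let $m$ be the number of rows of $A$, and let
$\tau=\tau(A,y)$. Define
\[
  C_1=(y\,|\,A),\qquad C_{j+1}=M_{C_j}.
\]
By Lemma~\ref{lem:block} each $C_j$ is full rank, so it is a proper instance of
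{\sf MU} with its first column as the target. Its optimum is the least value of
$\wt{C_jz}$ subject to $z_1=1$, and by the same lemma and induction this is
$\tau^j$.

The matrix $C_k$ has $m^k$ rows, and hence at most $m^k$ columns. Each nonzero
entry is a product of at most $k$ entries of $C_1$. Apply Theorem~\ref{thm:red}
with $t=2$ to the instance $C_k$. In time $L^{O(k)}$ we obtain numbers $p,q$ and
a full rank matrix $M$, of length $N\le L^{O(k)}$, such that
\[
  \sigma(M)\le\tfrac32\,pq\,s^k\ \text{ in the solvable case},\qquad
  \sigma(M)\ge\tfrac12\,pq\,(\tfrac32s)^k\ \text{ otherwise}.
\]
So approximating {\sf MS} on $M$ within any factor below $\frac13(\frac32)^k$
decides the {\sf subset sum} instance. The same is true of {\sf SNS} on a matrix
with null space $\col(M)$, which also has length $L^{O(k)}$.

Constant $k$ gives the first claim. For the second, take
$k=\lceil(\log L)^{1/\varepsilon}\rceil$. The running time $L^{O(k)}$ is then
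quasi-polynomial. Also $\log N=O(k\log L)=O(k^{1+\varepsilon})$, so that
$\log^{1-\varepsilon}N=O(k^{1-\varepsilon^2})=o(k)$. Hence
$2^{\log^{1-\varepsilon}N}<\frac13(\frac32)^k$ for all large $L$.
\epf

\section{From {\sf min unsatisfy} algorithms to sparse bases}\label{sec:alg}

We turn to the converse reduction. Gottlieb and Neylon obtain it through an
intermediate problem, with quadratically many oracle calls. One call per column
is enough. The procedure below is stated in \cite{ABCL}, where it is attributed
to Neylon \cite{N06}. Our analysis adapts the standard argument for de Pina's
cycle basis algorithm \cite{dP95,KLM}. Write $b_1,\dots,b_n$ for the current
columns of $B$, and $B_{-i}$ for $B$ without column $i$.

\begin{tabbing}
Algorithm One\_Pass($B$)\\
for \= $i=1$ to $n$:\\
 \> $x\leftarrow\mathsf{MU}(B_{-i},b_i)$\\
 \> $b_i\leftarrow b_i-B_{-i}\,x$\\
return $B$
\end{tabbing}

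\begin{theorem}
With a $\lambda$-approximate oracle for {\sf min unsatisfy}, One\_Pass is a
$\lambda$-approximation for {\sf matrix sparsification}.
\end{theorem}

\bpf
The columns remain a basis of $W=\col(B)$ throughout. For $c\in W$, let
$\varphi_i(c)$ be the coefficient of $b_i$ when $c$ is expanded in the basis held
at the start of step $i$. That step searches over exactly the vectors with
$\varphi_i=1$. So the new column $b_i^*$ satisfies
\[
  \wt{b_i^*}\le\lambda\wt c\qquad\text{for all $c\in W$ with }\varphi_i(c)\ne0 .
\]
We have $\varphi_i(b_i^*)\ne0$, and $\varphi_i(b_j^*)=0$ for $j<i$, so the
functionals $\varphi_i$ are independent. If $c_1,\dots,c_n$ is an optimal basis,
it follows that $\det(\varphi_i(c_j))\ne0$. Hence some permutation $\pi$ has
$\varphi_i(c_{\pi(i)})\neq0$ for all $i$, and
$\sum_i\wt{b_i^*}\le\lambda\sum_i\wt{c_{\pi(i)}}=\lambda\,\sigma(B)$.
\epf

To keep the numbers short, one may follow each call by computing, from the input
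matrix, a basis of the subspace of $W$ that vanishes wherever $b_i^*$ does. Some
member of this basis has $\varphi_i\ne0$. It has polynomial length, is no denser
than $b_i^*$, and can replace $b_i^*$ with no change in the analysis.

\end{document}
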